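\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}
\title{Book Embeddings and the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every graph embeddable in the torus has a book embedding with four pages. This is optimal, and replaces the bound of seven obtained by Endo in 1997 \cite{Endo}. The proof is constructive. It rests on layouts of triangulated discs in which two boundary paths run in the same direction.
\end{abstract}

\section{Introduction}

A book embedding places the vertices of a graph on a line, the spine, and distributes the edges among pages so that no two edges of a page cross. The least number of pages is the pagenumber of the graph. Its dependence on the genus has been studied since the work of Bernhart and Kainen \cite{BK}. Heath and Istrail \cite{HI} proved that graphs of genus $g$ have pagenumber $O(g)$, and Malitz \cite{Malitz} obtained the right order, $O(\sqrt g)$. The exact value is known for the sphere: four pages suffice \cite{Y89} and are sometimes needed \cite{Bekos,Y20}.

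For the torus, the graph $K_7$ needs four pages \cite{BK}, and the best upper bound has been seven, due to Endo \cite{Endo}. Nakamoto, Ota and Ozeki \cite{NOO} obtained five pages for bipartite toroidal graphs. The upper bounds four and seven are also the chromatic numbers of the two surfaces, which has suggested that the two parameters might agree on every orientable surface (see the discussion in \cite{DW}). We show that the answer for the torus is four, as for the sphere.

Section~\ref{sec:layouts} defines layouts, coloured paths and pockets, and the operation of peeling a path off a disc.

Section~\ref{sec:planar} deals with planar discs. Its first lemma refines the planar four-page theorem. It uses peeling, which goes back to Heath \cite{Heath}, and the placement of a peeled layer in reverse order, as in Yannakakis' algorithm \cite{Y89}. We then show that the two sides of a disc can be laid out in the same direction, each remaining accessible on its own page. One side may even change its page once.

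In Section~\ref{sec:torus} the torus is split into one disc, at most three bands of parallel edges, and at most two junctions. Growing a planar part and sorting the other edges by homotopy is an idea of Heath and Istrail \cite{HI}. We choose the disc by an extremal rule that limits where it can be narrow. The embedding is assembled in Section~\ref{sec:algo}.

All graphs are finite and simple, unless they are universal covers.

\section{Layouts}
\label{sec:layouts}

Pages are called colours. The letters $a,b,c,d$ always stand for the four colours $1,2,3,4$ in some order.

\begin{definition}
A {\em layout} of a graph is a linear order of its vertices and a colouring of its edges such that no two edges of the same colour {\em cross}, that is, have four distinct ends which alternate.

The points of the spine immediately before and after a vertex $v$ are denoted by $v^-$ and $v^+$. An edge {\em covers} the vertices and points lying strictly between its ends. A vertex or point is {\em $a$-free} if no edge of colour $a$ covers it.
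\end{definition}

Crossings depend only on the cyclic order of the vertices. If $v^-$ or $v^+$ is $a$-free, then so is $v$. We shall constantly use the next two facts, which follow at once from the definition.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item[(i)] Pairwise non-crossing new edges with $a$-free ends may be added to a layout with colour $a$.
\item[(ii)] A second layout may be inserted at a point $v^+$, either as it is or with its first vertex identified with $v$. No old vertex becomes covered by a new edge. If $v^+$ was $a$-free, the $a$-free vertices of the second layout remain $a$-free. The symmetric statement holds at $v^-$.
\end{enumerate}
\end{lemma}

\begin{definition}
A path $P=p_1\dots p_k$ may be {\em coloured} in two ways. It may have a single colour $b$. Or it may have a pair of colours $(b,c)$ and a {\em mark}, which is one of the points $p_i^+,p_{i+1}^-$ for some edge $p_ip_{i+1}$.

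A layout {\em serves} $P$ if $p_1,\dots,p_k$ appear in this order and
\begin{itemize}
\item in the first case, they are all $b$-free;
\item in the second case, $p_1,\dots,p_i$ are $b$-free, $p_{i+1},\dots,p_k$ are $c$-free, and the mark is both $b$-free and $c$-free.
\end{itemize}
In the second case, an edge $p_hp_j$ with $h\le i<j$ is {\em long}.
\end{definition}

Subpaths inherit their colouring. In particular, a subpath lying after the mark has the single colour $c$.

\begin{definition}
A {\em disc} is a plane graph bounded by a cycle, all of whose inner faces are triangles. A {\em pocket} is a disc $D$ with a distinguished boundary vertex $x$, its {\em apex}. The rest of the boundary is a path $P$, its {\em base}. The pocket is {\em tight} if $x$ is adjacent to no inner vertex of $P$.

If $P$ is coloured, an {\em $a$-layout} of the pocket is a layout of $D-x$ which serves $P$, begins and ends with the ends of $P$, and in which the neighbours of $x$ are $a$-free.
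\end{definition}

\begin{lemma}
\label{lem:peel}
Let the boundary of a disc $D$ consist of a path $P=p_1\dots p_k$, a disjoint path $R$ from $u$ to $v\ne u$, and the edges $up_1$ and $vp_k$. Then $D-P$ contains a path $W$ from $u$ to $v$, each vertex of which has a neighbour on $P$, with the following property. The edges between $W$ and $P$ cut the part of $D$ between these paths into faces with an edge on $W$, and tight pockets with apex on $W$ and base in $P$.
\end{lemma}

\begin{proof}
Choose $W$ so that the disc $H$ between $W$ and $P$ has as few faces as possible. The face of $H$ along an edge of $W$ has its third vertex on $P$, for otherwise $W$ could be rerouted through that vertex or along a chord. The edges between $W$ and $P$ are linearly ordered from $up_1$ to $vp_k$. Two consecutive ones therefore either bound such a face or have the same end on $W$. In the latter case they bound a tight pocket.
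\end{proof}

We call this {\em peeling} $P$. The part of $D$ between $R$ and $W$ is the {\em remainder}. The bases of the pockets partition the edges of $P$. Given a layout of each pocket, we concatenate these layouts at the ends of the bases and call the result the {\em comb}. If $k=1$, the comb is the vertex $p_1$. The comb serves $P$, and no edge of the comb covers an end of a base.

The edges from a vertex of $W$ to the comb are its {\em spokes}. As we move along $W$, the spokes move along the comb. Hence, {\em if vertices of $W$ are placed before the comb in reverse order, their spokes do not cross}.

\section{Layouts and Planarity}
\label{sec:planar}

\begin{lemma}
\label{lem:pocket}
Let $D$ be a disc.
\begin{enumerate}
\item[(i)] If $D$ is a pocket whose base $P=p_1\dots p_k$ is coloured $b$ or $(b,c)$, then $D$ has an $a$-layout. If $p_1$ lies on no long edge, all edges of this layout at $p_1$ can be given colour $c$.
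\item[(ii)] If the boundary of $D$ is $xyp_1\dots p_k$ and $P=p_1\dots p_k$ is coloured $c$, then $D-x-y$ has a layout serving $P$ in which the neighbours of $x$ are $a$-free and those of $y$ are $b$-free.
\item[(iii)] If the boundary of $D$ is a triangle $xyz$, then $D-x-y-z$ has a layout in which the neighbours of $x$, $y$, $z$ are respectively $a$-free, $b$-free, $c$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the three statements together, for all orders of the colours, by induction on the number of vertices. If $D$ has inner vertices, (iii) is (ii) applied to $D-z$. Otherwise it is trivial.

For (ii), peel $P$. The path $W$ goes from $y$ to $x$; let $W^\circ$ be the path of its inner vertices. If $W^\circ$ is not empty, apply (ii) to the remainder, with $W^\circ$ coloured $d$, and reverse the layout. Put the comb after it, using $a$-layouts, $b$-layouts and $d$-layouts for the pockets with apex $x$, with apex $y$ and with apex in $W^\circ$, respectively. Give colour $d$ to the spokes of $W^\circ$.

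For (i), let $x$ be the apex, and suppose first that $p_1$ lies on no long edge. Peel $p_2\dots p_k$, so that $W$ goes from $p_1$ to $x$. Place, from left to right:
\begin{itemize}
\item the vertex $p_1$;
\item the remainder without $x$ and $p_1$, laid out by (ii) so that the neighbours of $x$ are $a$-free, those of $p_1$ are $c$-free, and $W^\circ$ is $d$-free and in reverse order;
\item the comb, using $a$-layouts, $c$-layouts and $d$-layouts for the pockets with apex $x$, with apex $p_1$ and with apex in $W^\circ$, respectively.
\end{itemize}
The pockets with apex $p_1$ lie before the mark, so their $c$-layouts exist. Give colour $d$ to the spokes of $W^\circ$ and colour $c$ to the edges at $p_1$. The latter end before the mark, so $P$ is served.

By symmetry, it remains to treat the case where both ends of $P$ lie on long edges. Long edges are nested, so $p_1p_k$ is an edge. It cuts $D$ into a disc $T$ bounded by $xp_1p_k$ and a part $D_0$ bounded by $P$ and $p_1p_k$ (with $D_0=P$ if $k=2$). Up to reversing $P$ and exchanging $b$ with $c$, we may assume that $p_1$ lies on no other long edge and that the mark is not $p_1^+$. We use the following construction.

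\begin{itemize}
\item[$(*)$] View $D_0$ as a pocket with apex $p_k$, and take a $d$-layout in which all edges at $p_1$ have colour $c$. (If $k=2$, take the vertex $p_1$.) Insert at $p_1^+$ a layout $M$ of further vertices, in which the neighbours of $p_1$ are $c$-free and those of $p_k$ are $d$-free. Append $p_k$. Give colour $c$ to the edges from $p_1$ to $M$, and colour $d$ to all edges at $p_k$.
\end{itemize}

Apart from the edges of $M$, the only edges covering a vertex of $M$ are edges of colour $c$ at $p_1$ and edges of colour $d$ at $p_k$. Hence the result is a layout, it serves $P$, and the $a$-free vertices of $M$ remain $a$-free. We take for $M$ the layout of the interior of $T$ given by (iii), with the colours $a,c,d$ for $x,p_1,p_k$.
\end{proof}

In the next lemma two boundary paths are laid out in the same direction. They are interleaved, and they exchange roles at each step of the induction.

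\begin{lemma}
\label{lem:twist}
Let $P=p_1\dots t$ and $Q=q_1\dots t$ be paths having only $t$ in common, with $p_1\ne t$. Let $D$ be a disc bounded by $P$, $Q$ and a path $p_1fq_1$. Call {\em rung} an edge between $P-t$ and $Q$.

Let $P$ be coloured $a$, and let $Q$ be coloured $b$ or $(b,c)$. In the second case, assume that all neighbours of $f$ on $Q$ lie before the mark and that all rungs end after it.

Then $D-f$ has a layout which serves $P$ and $Q$, begins with $p_1$, ends with $t$, and in which the neighbours of $f$ are $c$-free.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If $q_1=t$, this is Lemma~\ref{lem:pocket}(i). Otherwise let $pq$ be the rung nearest to $f$, with $p\in P-t$ and $q\in Q$. It exists, since the last edge of $P$ is a rung. Let $C$ be the part of $D$ between $f$ and $pq$.

Peel $q_1\dots q$ in $C$. The path $W$ goes from $f$ to $p$, and by the choice of $pq$ it meets $P$ only in $p$. So the remainder is either the edge $fp$, or a pocket with apex $f$ whose base is $p_1\dots p$ followed by the inner vertices $W^\circ$ of $W$ in reverse order. Colour this base $(a,d)$ with mark $p^+$, or simply $a$ if $W^\circ$ is empty, and take a $c$-layout. If the remainder is an edge, take the vertex $p$. In all cases $p^+$ is both $a$-free and $d$-free.

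Put the comb after this layout, using $c$-layouts for the pockets with apex $f$ and $d$-layouts for the others. The former lie before the mark of $Q$, so these layouts exist. The spokes of $W-f$ will have colour $d$. The only spoke of $p$ is $pq$. It remains to add the part of $D$ beyond $pq$.

\begin{itemize}
\item Suppose $q\ne t$. This part is a disc to which the induction hypothesis applies, with $p$ in the role of $f$, the path $q\dots t$ in the role of $P$, and the part of $P$ after $p$ in the role of $Q$. Neither path has a mark or uses colour $d$. So there is a layout beginning with $q$ in which the neighbours of $p$ are $d$-free. Concatenate it at $q$. The edges from $p$ to this layout enclose all the spokes of $W-f$, and all these edges can be given colour $d$.

\item Suppose $q=t$. If anything lies beyond $pt$, it is a pocket with apex $t$ whose base is a subpath of $P$ beginning at $p$. Insert a $d$-layout of it at $p^+$. Its base remains $a$-free and the neighbours of $t$ in it remain $d$-free. The edges joining them to $t$ lie between $pt$ and the spokes of $W^\circ$, and all these edges can be given colour $d$.
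\end{itemize}

All edges added between the pieces have colour $d$. Hence $P$ and $Q$ are served and the neighbours of $f$ are $c$-free.
\end{proof}

\begin{lemma}
\label{lem:lens}
Let $X$ and $Z$ be paths from $s$ to $t$ in a disc, which may touch but do not cross, and let $H$ be the part of the disc between them. Let $Z$ be coloured $a$, and let $X$ be coloured $b$ or $(b,c)$. Then $H$ has a layout which serves $X$ and $Z$, begins with $s$ and ends with $t$. If $X$ has no mark, all edges at $s$ can be given colour $c$.
\end{lemma}

\begin{proof}
The common vertices of $X$ and $Z$ cut $H$ into a chain of edges and discs, whose layouts can be concatenated. A piece which is an edge gets colour $c$ if $X$ has no mark, and colour $d$ otherwise. So we may assume that $H$ is a disc.

If $X$ has no mark, apply Lemma~\ref{lem:twist} with $f=s$, taking for $P$ one of $X-s$ and $Z-s$ which is not reduced to $t$. Put $s$ in front and give its edges colour $c$. Now let $X$ have a mark. There are three cases.

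\begin{itemize}
\item {\em $st$ is an edge.} Apply $(*)$ to $X$, after the same reversal as there if necessary. Take for $M$ the part between $st$ and $Z$, without $s$ and $t$. Lay it out by Lemma~\ref{lem:pocket}(ii), with colours $c$ and $d$ for $s$ and $t$, and with $Z-s-t$ coloured $a$.

\item {\em $st$ is not an edge, and no edge joins inner vertices of $X$ and $Z$.} Long edges of $X$ are nested, so by symmetry we may assume that $s$ lies on none. Apply Lemma~\ref{lem:twist} with $f=s$, $P=Z-s$ and $Q=X-s$. Put $s$ in front and give its edges colour $c$. They do not cover the mark.

\item {\em Some edge joins inner vertices of $X$ and $Z$.} By symmetry we may assume that such an edge ends before the mark. Let $xz$ be the last one that does, with $x\in X$. It cuts $H$ into discs $H_s\ni s$ and $H_t\ni t$.

In $H_t$, put a new vertex $w$ of degree three in the face along $xz$. Then subdivide $xz$ by a new vertex $f$ and join $f$ to $w$. Lemma~\ref{lem:twist} now applies with $P=z\dots t$ and $Q=x\dots t$. Deleting $w$, we get a layout of $H_t$ without the edge $xz$, which begins with $z$ and in which $x$ is $c$-free.

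Apply Lemma~\ref{lem:twist} to $H_s$ with $x$ in the role of $f$ and $P=z\dots s$, and reverse the result. This gives a layout of $H_s-x$ which ends with $z$ and in which the neighbours of $x$ are $c$-free. Concatenate the two layouts at $z$, and give colour $c$ to the edges of $H_s$ at $x$. Their right end is $x$, so they do not cover the mark.
\end{itemize}
\end{proof}

\section{Discs in the Torus}
\label{sec:torus}

By adding vertices and edges, any toroidal graph can be extended to a simple triangulation $G$ of the torus with a vertex $z$ of degree three. We fix such a $G$. A {\em disc of $G$} is the subgraph enclosed by a contractible cycle.

\begin{definition}
A {\em core} is a set of inner vertices of some disc of $G$ which induces a single edge or a $2$-connected graph.
\end{definition}

Cores exist: if $r$ is a neighbour of $z$, the faces at $r$ or $z$ form a disc. We make the following choices.
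\begin{itemize}
\item $B$ is a core of maximum size.
\item $\Delta$ is a disc with $B$ in its interior, and $I$ is the component containing $B$ of the graph induced by the inner vertices of $\Delta$. We choose $\Delta$ so that $I$ is as large as possible and, subject to this, $\Delta$ has as many faces as possible.
\end{itemize}
Let $K$ be the boundary cycle of $\Delta$. An edge not in $\Delta$ is {\em outer}. From now on, a {\em chord} is an outer edge with both ends on $K$.

\begin{lemma}
\label{lem:closed}
Let $v\in K$. If $v$ has a neighbour in $I$, then a chord joins $v$ to a vertex with a neighbour in $I$. If $v$ has two neighbours in $B$, then a chord joins $v$ to a vertex with a neighbour in $B$.
\end{lemma}

\begin{proof}
Let $S$ be $I$ or $B$ accordingly, and suppose that there is no such chord. Lift $\Delta$ to the universal cover, and let $U$ be the union of the faces of the cover incident with the lifted copy of $S\cup\{v\}$. It is a union of wheels, and wheels with adjacent centres share an edge. So $U$ is $2$-connected, and its outer cycle encloses $S\cup\{v\}$.

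The vertices of $U$ have distinct projections. Indeed, those outside the lifted $\Delta$ are reached from $v$ by outer edges. Their projections are neither in $S$ nor adjacent to $S$, and since $G$ is simple they differ from each other and from the other neighbours of $v$.

The outer cycle of $U$ therefore projects to a contractible cycle of $G$ enclosing $S\cup\{v\}$. This contradicts the maximality of $I$ or of $B$.
\end{proof}

Two chords are {\em parallel} if, together with two possibly trivial subpaths of $K$, they bound a disc outside $\Delta$. A {\em band} is the region between the two {\em extreme} chords of a parallel class. It may be a single chord. It meets $K$ along two paths, its {\em arcs}, which we call {\em opposite}. As the torus is orientable, the chords of a band do not cross in the cyclic order of $K$.

\begin{lemma}
\label{lem:bands}
There are two or three bands. Two consecutive chords of a band bound a face together with an edge of $K$. The cycle $K$ is the union of consecutive, possibly trivial paths $A_1,\dots,A_6$, where $A_i$ goes from $c_i$ to $c_{i+1}$ (indices modulo $6$), such that:
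\begin{itemize}
\item band $i$ has arcs $A_i,A_{i+3}$ and extreme chords $c_ic_{i+4}$, $c_{i+1}c_{i+3}$;
\item if there are three bands, the rest of the torus consists of two discs, bounded by $c_1c_3c_5$ and $c_2c_4c_6$;
\item if there are two bands, they are bands $1$ and $2$, we have $c_3=c_4$ and $c_6=c_1$, and the rest of the torus is a disc bounded by $c_1c_2c_3c_5$ with no diagonal.
\end{itemize}
\end{lemma}

\begin{proof}
The outside of $\Delta$ is a torus with one hole. No chord cuts a disc off it, since this disc could be added to $\Delta$. For the same reason, the outer face along an edge of $K$ has its third vertex on $K$. Its other two sides are then chords, and they are parallel. So every edge of $K$ lies in an arc, and two consecutive chords of a band bound such a face.

Cutting the holed torus along one chord gives an annulus. A chord of a second class must join the two boundary circles of this annulus, and cuts it into a square. A chord of a third class is a diagonal of the square, and there is no room for a fourth class. Thus there are at most three bands, and the arcs of any two of them alternate around $K$.

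Since the arcs cover $K$, consecutive arcs share an end. With only one band, an extreme chord would be a loop. With two or three bands we get the stated description.
\end{proof}

The $c_i$ are the {\em corners}. They are always counted with multiplicity, so that there are six. The one or two remaining discs are the {\em junctions}. We put
\[
X=A_1\cup A_2,\qquad Y=K-X .
\]
The path $X$ has distinct ends $c_1$ and $c_3$, and the path $Y$ contains $c_5$. These paths depend on the numbering of the corners, which we are free to rotate or reflect.

\begin{definition}
A tight pocket contained in $\Delta$, with its base in $K$, is {\em heavy} if at least two corners are inner vertices of its base.
\end{definition}

\begin{lemma}
\label{lem:light}
If there are three bands, the corners can be numbered so that no heavy pocket has its base in $Y$.
\end{lemma}

\begin{proof}
Call a vertex of $K$ {\em visible} if it has a neighbour in $I$. Call a chord visible if both its ends are, and a band visible if it has a visible chord. By Lemma~\ref{lem:closed}, every visible vertex lies on a visible chord.

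The edges of $\Delta$ with both ends on $K$ cut $\Delta$ into smaller discs. The set $I$ is the interior of one of them, and the visible vertices form its boundary cycle. So there are at least three visible vertices, and two that are consecutive along $K$ are adjacent in $\Delta$. If only one band were visible, the ends of its first visible chord would be consecutive visible vertices, and $G$ would have a double edge. Hence at least two bands are visible.

Let $\mathcal H$ be the set of bases of heavy pockets with apex in $I$. Their ends are visible. We look for a numbering such that
\begin{enumerate}
\item[(1)] bands $1$ and $2$ are visible,
\item[(2)] $X$ contains two visible vertices,
\item[(3)] $X$ meets every path of $\mathcal H$.
\end{enumerate}

{\em These conditions suffice.} Suppose that a heavy pocket has its base $P$ in $Y$. By (3), its apex $t$ is not in $I$. Its two corners are among $c_4,c_5,c_6$, so $A_4$ or $A_5$ lies in the interior of $P$. By (1), some inner vertex of $P$ is visible. Then $I$, being connected, lies inside the pocket. So all visible vertices belong to $P\cup\{t\}$, contradicting (2).

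\smallskip
{\em Suppose that exactly two bands are visible.} Number them $1$ and $2$. All visible vertices lie in $A_1\cup A_2$ or $A_4\cup A_5$, so we get (2) after shifting the indices by three if necessary. A path of $\mathcal H$ disjoint from $X$ would lie in $A_4\cup A_5$, which has at most one inner corner. This gives (3).

\smallskip
{\em Suppose that all three bands are visible.} Then (1) always holds and every arc has a visible vertex. It is enough to obtain (3). Indeed, if $X$ satisfies (3) but not (2), its only visible vertex is $c_2$, and so every path of $\mathcal H$ contains $c_2$. Both $A_6\cup A_1$ and $A_2\cup A_3$ then satisfy (3). As $c_1\ne c_3$, one of $A_6$ and $A_3$ avoids $c_2$, and supplies a second visible vertex.

Assume for a contradiction that (3) fails for every numbering. Let $P_1$ be a minimal path of $\mathcal H$. We claim that a path $P\in\mathcal H$ avoiding an end of $P_1$ shares no edge with $P_1$. Otherwise, by minimality, $P$ has one end in the interior of $P_1$ and the other outside $P_1$. By tightness, the apex of $P$ is then an inner vertex of the pocket of $P_1$, and cannot be adjacent to that other end.

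Taking for $X$ two consecutive arcs containing an end of $P_1$, we thus find a minimal $P_2\in\mathcal H$ sharing no edge with $P_1$. The two closed paths of $K$ between $P_1$ and $P_2$ contain at most two corners in all. So one of them lies within two consecutive arcs. Taking these arcs for $X$, we find $P_3\in\mathcal H$ sharing no edge with $P_1$ or $P_2$.

Each $P_j$ now has exactly two corners in its interior. Call the arc between them {\em hidden}. Hidden and non-hidden arcs alternate around $K$, so every band has exactly one hidden arc. Let $\Pi_j$ be a heavy pocket with base $P_j$ and apex $t_j\in I$. No apex is an inner vertex of another of these pockets, since two of the bases would then cover $K$. So the three pockets have disjoint interiors. By tightness, the vertices of $I$ adjacent to a hidden arc are inner vertices of its pocket.

Say that $v\notin B$ {\em faces} $B$ if it forms a face with two vertices of $B$. Such vertices exist, and they lie on $K$ because $B$ is a maximum core. Each of them has a chord to a vertex adjacent to $B$, by Lemma~\ref{lem:closed}. One end of such a chord is on a hidden arc, say the arc $A$ of $\Pi_1$. As $B-t_1$ is connected, it lies in the interior of $\Pi_1$. So $B$ is not adjacent to the other two hidden arcs.

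A vertex facing $B$ has a neighbour in $B-t_1$, hence lies on $P_1$. It cannot lie on $P_1-A$, because all chords from there lead to the other two hidden arcs. So all vertices facing $B$ lie on $A$. Take one of them, with its chord to a vertex $w$ adjacent to $B$. Then $w$ is on the arc opposite to $A$, which is disjoint from $P_1$. Hence $t_1\in B$, and $w$ is a neighbour of $t_1$. Turning around $t_1$ from a neighbour in $B$ to $w$, we meet a vertex that faces $B$. It lies on $A$ and is adjacent to $t_1$, which contradicts tightness.
\end{proof}

\section{The Embedding Algorithm}
\label{sec:algo}

\subsection{Outline}

Band $i$ will receive colour $i$, and colour $4$ will connect $Y$ to the rest of $\Delta$. The interior of each junction will be inserted next to one of its corners, at a point called its {\em anchor}.

Consider an extreme chord of a band that contains a face. The face of the band along this chord has an edge on $K$, incident with one end $v$ of the chord. Then $v$ has no other chord in this band. The {\em anchor of the chord} is the point $v^-$ or $v^+$ on the side of that edge.

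\medskip\noindent
{\bf Step 1: numbering and anchors.} There are three cases.
\begin{enumerate}
\item[(A)] {\em There are three bands, each containing a face.} Number the corners by Lemma~\ref{lem:light}. The junction $c_1c_3c_5$ gets the anchor of $c_1c_3$, which is $c_1^-$ or $c_3^+$. The junction $c_2c_4c_6$ gets the anchor of $c_4c_6$, which is $c_4^-$ or $c_6^+$.

\item[(B)] {\em There are three bands, and one is a single chord.} Let it be band $3$, so that $c_3=c_4$ and $c_6=c_1$. Band $1$ contains a face, as $c_1=c_6\neq c_2$. The junction $c_1c_3c_5$ gets the anchor $c_3^+$. The junction $c_2c_4c_6$ gets the anchor of $c_2c_4$, which is $c_2^-$ or $c_4^+=c_3^+$.

\item[(C)] {\em There are two bands.} The four corners of the junction are distinct, so both bands contain faces. Number the corners so that the anchor of $c_2c_4$ is $c_4^+=c_3^+$, and give this anchor to the junction.
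\end{enumerate}
In no case does a heavy pocket have its base in $Y$. In (B) and (C), this is because $c_5$ is the only corner on $Y$.

\medskip\noindent
{\bf Step 2: the disc.} Peel $Y$ in $\Delta$. Let $Z$ be the resulting path, traversed from $c_1$ to $c_3$, that is, in reverse order.

Let $P$ be either $X$ or the base of one of the pockets. At most one corner is an inner vertex of $P$. If an anchor lies on an edge of $P$, then no corner other than that of the anchor is an inner vertex of $P$. For example, a base containing the last edge of $A_3$ cannot have $c_5$ in its interior without having $c_4$ there too.

We colour $P$ as follows. If an anchor lies on an edge of $P$, it is the mark. Otherwise, if a corner is an inner vertex of $P$, we put a mark next to it. In both cases the two colours are the numbers of the bands whose arcs meet at this corner. In the remaining case $P$ lies in one arc, and its colour is the number of that band.

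Lay out the remainder by Lemma~\ref{lem:lens}, with $Z$ coloured $4$. Put the comb after it, using $4$-layouts for all pockets. Give all spokes colour $4$.

\medskip\noindent
{\bf Step 3: the junctions.} Let a triangular junction be anchored at its corner $v$. Lay out its interior by Lemma~\ref{lem:pocket}(iii), using colour $4$ for $v$ and, for each other corner $v'$, the number of the band of $vv'$. Add $v$ at the appropriate end, with edges of colour $4$, and insert the result at the anchor.

In case (C), the neighbours of $c_2$ and of $c_5$ in the junction form two non-crossing paths from $c_1$ to $c_3$. Colour them $1$ and $2$. Lay out the part between them by Lemma~\ref{lem:lens}, with all edges at $c_1$ in colour $3$. Delete $c_1$, which leaves its neighbours $3$-free. Reverse the layout, so that it begins with $c_3$, and insert it at $c_3^+$.

\medskip\noindent
{\bf Step 4: the bands.} Give colour $i$ to the chords of band $i$. The edges still missing form {\em stars}, each joining the interior of a junction anchored at $v$ to another corner $v'$. Give such a star the colour of the chord $vv'$. In case (C), the star at $c_1$ gets colour $3$.

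\subsection{Correctness and Complexity}

\begin{theorem}
\label{thm:main}
Every graph embeddable in the torus has a book embedding with four pages. The maximum pagenumber of toroidal graphs is therefore exactly four.
\end{theorem}

\begin{proof}
The lower bound is given by $K_7$. For the upper bound we check that the four steps give a layout of $G$.

In Step 2 the spokes do not cross and their ends are $4$-free, so we get a layout of $\Delta$. The vertices of $K$ appear in their cyclic order. The vertices $c_1$ and $c_3$, the ends of the bases, and the points between $c_3$ and $Y$ or beyond the ends of the layout are covered only by edges of colour $4$. Moreover $X$ and all the bases are served. Hence every vertex on an arc of band $i$ is $i$-free, and every anchor is free in the colours of the stars of its junction.

By Lemma~\ref{lem:basic}(ii), Step 3 gives a layout in which all ends of the chords and stars of colour $i$ are $i$-free. In case (B) both junctions may be inserted at $c_3^+$. This is harmless, as the first insertion covers $c_3^+$ only with edges of colour $4$.

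By Lemma~\ref{lem:basic}(i), it remains to see that the edges given the same colour in Step 4 do not cross. The chords of a band do not cross each other. In case (C), the star at $c_1$ is alone in its colour. Any other star runs next to an extreme chord $vv'$. It could only cross another chord of that band at $v$, and only if the anchor lies on the side of $v$ where the band lies. The anchors were chosen so that $v$ then has no other chord in that band.

Finally, suppose that two stars have the same colour. If it is $1$ or $2$, the list in Step 1 shows that they lie outside their band, one beyond each extreme chord, so they do not cross. Suppose it is $3$. In case (A), each star joins the edge on $K$ of a face of band $3$ to the opposite vertex of this face. In case (B), both stars end at $c_1$. In neither case do they cross.
\end{proof}

Given an embedding in the torus, the layout can be found in polynomial time. The maximality of $B$, $I$ and $\Delta$ was used only to exclude a few explicit improvements: adding to $B$ an inner vertex with two neighbours in it, the enlargements of Lemma~\ref{lem:closed}, and those of Lemma~\ref{lem:bands}. Each can be detected and performed in polynomial time. Each increases lexicographically the triple formed by $|B|$, $|I|$ and the number of faces of $\Delta$, so there are $O(|V(G)|^3)$ of them. The constructions of Section~\ref{sec:planar} are recursions on smaller discs with disjoint interiors.

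\subsection{Example}

Consider the triangulation of the torus by $K_7$, and let $\Delta$ be the union of the six faces at a vertex $r$. The cycle $K$ is $c_1\dots c_6$, and each arc is one edge. With a suitable orientation, band $i$ has the middle chord $c_ic_{i+3}$. Both junctions are faces, and no pocket with its base in $Y=c_4c_5c_6$ is heavy.

Peeling $Y$ gives $Z=c_1rc_3$. The edge $c_2r$ joins inner vertices of $X$ and $Z$, so with the mark $c_2^+$ we are in the last case of Lemma~\ref{lem:lens}. The resulting order is
\[
c_1,\ r,\ c_2,\ c_3,\ c_4,\ c_5,\ c_6 .
\]
The six edges between consecutive vertices cross nothing. The other fifteen are coloured as follows.
\[
\begin{array}{c|l|l}
\mbox{colour}&\mbox{chords}&\mbox{edges of }\Delta\\ \hline
1& c_1c_5,\ c_1c_4,\ c_2c_4&\\
2& c_2c_6,\ c_2c_5,\ c_3c_5& c_1c_2\\
3& c_1c_3,\ c_3c_6,\ c_4c_6& rc_3\\
4& & c_1c_6,\ rc_6,\ rc_5,\ rc_4
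\end{array}
\]

\end{document}
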